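\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{notat}{Notation}

\newcommand\cu{\underline{C}}
\newcommand\hw{{\underline{Hw}}}
\newcommand\kw{K_{\mathfrak{w}}}
\newcommand\z{\mathbb{Z}}
\newcommand\id{\operatorname{id}}
\DeclareMathOperator\ke{Ker}
\DeclareMathOperator\imm{Im}

\begin{document}

\title{A short proof of the weight complex theorem;\\
weight Postnikov towers built from the middle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of Bondarko's weight complex theorem.
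For any triangulated category $\cu$ with a weight structure $w$ this theorem
provides a weakly exact functor $t:\cu\to\kw(\hw)$, along with its
nilpotency, weight detection, conservativity, and fullness properties. We
assume neither that $w$ is bounded nor that $\cu$ has an enhancement.

One kernel computation characterizes $t(g)$ by a single equation in each
degree. Exactness is obtained by building weight Postnikov towers outwards
from one weight decomposition. Each of the remaining assertions then takes a
few lines.
\end{abstract}

\tableofcontents

\section*{Introduction}

This note has one goal: to simplify the proof of the central general result
of \cite{bws}, the {\it weight complex theorem} (Theorems 3.2.2(II) and 3.3.1
of ibid.). We prove all of it; see Proposition \ref{pfun} and Theorem
\ref{main}. Two other main results of ibid., the functoriality of weight
spectral sequences and the isomorphism $K_0(\hw)\cong K_0(\cu)$, follow as
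corollaries.

A weight structure $w$ on $\cu$ allows one to cut an object $X$ as if it were
a complex. One gets morphisms $L_i\to X\to R_i$, where $L_i$ and $R_i$
imitate the stupid truncations in degrees $\ge i$ and $\le i$. Their
composition factors through an object $G_i$ of weight exactly $i$. The
objects $G_i[i]$ form a complex $t(X)$ over the heart $\hw$ of $w$; this
generalizes the weight complex of \cite{gs}. None of these objects is
canonical, and the work lies in controlling the choices. We do this by means
of two observations.

The first one (Lemma \ref{key}) is that a morphism of complexes
$t(X)\to t(X')$ is {\it weakly homotopic} to zero if and only if all the
compositions $L_i\to G_i\to G'_i\to R'_i$ vanish. Hence for $g:X\to X'$ we
can {\it define} $t(g)$ by requiring that
$$(L_i\to G_i\to G'_i\to R'_i)\ =\ (L_i\to X\xrightarrow{g}X'\to R'_i)
\quad\text{for all } i.$$
No lift of $g$ to the truncations occurs in this condition, so there is no
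dependence on lifts to examine. It also shows that $t(g)=0$ exactly when $g$
carries each $L_i$ into $L'_{i+1}$. Nilpotency and weight detection follow by
iterating this fact.

The second one (Lemma \ref{ltow}(2)) is that it suffices to cut $X$ once, and
then to keep cutting the two pieces. Every object is then cut only once, so
the cuts are not subject to any compatibility conditions. Exactness becomes
an iteration of a horseshoe lemma, as for projective resolutions.

Let us compare this with the literature. The proof in \cite{bws} constructs
an auxiliary {\it weight decomposition functor} $WD$ and establishes a list
of its properties (Theorem 3.2.2(I)). It uses $WD$ to analyse morphisms of
towers lying over zero, proves that $WD$ and $t$ are compatible (Proposition
3.2.4), and obtains nilpotency by an induction involving both functors. For
exactness it decomposes one vertex of a triangle separately at each level and
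then has to connect these decompositions. None of these steps is needed below.

The functor $t$ was constructed again, in greater detail, in
\cite[\S5]{schnur} and in \cite[\S1.3, Appendices A, B]{bwcp}. The latter
paper also reproves exactness and weight detection (parts I and IV of Theorem
\ref{main}); parts II, III, VI, and VII are not included in its Proposition
1.3.4. The constructions of \cite{sos} and \cite{np} give exact functors into
$K(\hw)$, but they start from a stable $\infty$-category and so do not cover
arbitrary $(\cu,w)$.

Several of our ingredients are known. The closest earlier work is Bondarko's
theory of {\it morphisms killing weights} (\cite{bkw}, \cite{bkwn}). The
vanishing of $L_i\to X\to X'\to R'_i$ is his condition, and he related it to
$t(g)$ (see Theorem 2.3.1(1) of \cite{bkwn}). Those papers import $t$ and its
main properties from \cite{bws} and \cite{bwcp}. We reverse the order: we
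prove a criterion for arbitrary morphisms of complexes first, and derive the
functor and the theorem from it. The factorizations used in its proof are
those of \cite[Lemma 3.2.1]{bws}. Our Lemmas \ref{lbas}, \ref{horse}, and
\ref{lweak} are contained in \cite{bws}; we reprove them. The nilpotency
argument is a form of the ghost lemma (see \cite{christ}); a ghost argument
is also applied to the strong weight complex functor in \cite[\S10]{kum}.
Working outwards from the middle is modelled on Tate's complete resolutions.
We have not compared our individual diagram chases with those of
\cite[\S5]{schnur} and \cite[Appendix A]{bwcp}, and we claim no priority for
them.

The note is arranged as follows. Section \ref{s1} treats weight
decompositions and towers. In section \ref{s2} we construct $t$ and prove the
theorem. Section \ref{s3} contains the two corollaries.

\begin{notat}
We follow the cohomological conventions of \cite{bws}. The category $\cu$ is
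triangulated, $\cu(X,Y)$ is the group of morphisms from $X$ to $Y$, and
$X\perp Y$ means that this group is zero. A morphism and its shifts are
usually denoted by the same letter. For an additive category $A$ we write
$K(A)$ for the homotopy category of (unbounded) complexes over $A$.

Besides the axioms of triangulated categories and their immediate
consequences, the proof of the theorem uses two standard facts.

(a) The $3\times3$-lemma (\cite[Proposition 1.1.11]{BBD}). Every commutative
square is the upper left corner of a $4\times4$ diagram with the following
properties: the first three rows and columns are distinguished triangles; the
last row and column are the shifts of the first ones; the lower right square
anticommutes and the other squares commute. Since cones are unique up to
isomorphism, the first two rows and the first two columns may be prescribed.

(b) The two arrows of a termwise split short exact sequence of complexes are
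two sides of a distinguished triangle in $K(A)$.
\end{notat}

\section{Weight structures and weight Postnikov towers: definitions;
auxiliary statements}\label{s1}

In \S\ref{sdef} we recall the axioms and prove two lemmas on single weight
decompositions. In \S\ref{stow} we give two ways of building towers.

\subsection{Weight decompositions; the horseshoe lemma}\label{sdef}

The following notion is due to Bondarko and, independently, to Pauksztello
\cite{konk}.

\begin{defi}
1. A {\it weight structure} $w$ on $\cu$ consists of two additive
retraction-closed classes of objects $\cu^{w\le0}$ and $\cu^{w\ge0}$. Putting
$\cu^{w\le i}=\cu^{w\le0}[-i]$ and $\cu^{w\ge i}=\cu^{w\ge0}[-i]$, one
requires the following for all $i\in\z$.

(i) $\cu^{w\le i}\subset\cu^{w\le i+1}$ and
$\cu^{w\ge i+1}\subset\cu^{w\ge i}$.

(ii) $\cu^{w\ge i+1}\perp\cu^{w\le i}$.

(iii) Every object $X$ has an {\it $i$-decomposition}, that is, a
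distinguished triangle $L\xrightarrow{a}X\xrightarrow{b}R\to L[1]$ with
$L\in\cu^{w\ge i+1}$ and $R\in\cu^{w\le i}$.

2. We put $\cu^{[i,j]}=\cu^{w\ge i}\cap\cu^{w\le j}$ and
$\cu^{w=i}=\cu^{[i,i]}$. The {\it heart} $\hw$ is the full subcategory with
objects $\cu^{w=0}$. Further, $\cu^-=\bigcup_i\cu^{w\le i}$,
$\cu^+=\bigcup_i\cu^{w\ge i}$, and $\cu^b=\cu^-\cap\cu^+$.

3. One calls $w$ {\it bounded} if all objects lie in $\cu^b$, and {\it
non-degenerate} if $\bigcap_i\cu^{w\le i}$ and $\bigcap_i\cu^{w\ge i}$ consist
of zero objects.
\end{defi}

\begin{lem}\label{lbas}
1. Let $L\xrightarrow{a}X\xrightarrow{b}R$ be an $i$-decomposition. A
morphism $T\to X$ factors through $a$ if $T\in\cu^{w\ge i+1}$, and does so
uniquely if $T\in\cu^{w\ge i+2}$.

2. The classes $\cu^{w\le i}$ and $\cu^{w\ge i}$ are closed under extensions.
\end{lem}
\begin{proof}
1. We have $T\perp R$ in the first case, and also $T\perp R[-1]$ in the
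second.

2. If $\cu^{w\ge i+1}\perp X$ then $a=0$, so $X$ is a retract of $R$. Thus
$\cu^{w\le i}$ is the right orthogonal of $\cu^{w\ge i+1}$, and orthogonals
are closed under extensions. The other case is dual.
\end{proof}

\begin{lem}[Horseshoe lemma]\label{horse}
Let $X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}X[1]$ be distinguished.
Given $i$-decompositions of $X$ and $Z$, there is an $i$-decomposition of $Y$
such that $f$ and $g$ extend to morphisms of these three triangles
$$\begin{CD}
L^X@>>>L^Y@>>>L^Z\\
@VVV@VVV@VVV\\
X@>{f}>>Y@>{g}>>Z\\
@VVV@VVV@VVV\\
R^X@>>>R^Y@>>>R^Z
\end{CD}$$
and the upper and lower rows extend to distinguished triangles.
\end{lem}
\begin{proof}
Let $(a,b,\partial)$ be the arrows of the decomposition of $Z$. By Lemma
\ref{lbas}(1), the composition $L^Z[-1]\xrightarrow{a}Z[-1]\xrightarrow{-h}X$
factors through $L^X$. Apply the $3\times3$-lemma to the resulting square.
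For the second row take $(-h[-1],f,g)$; for the first two columns take
$(a[-1],b[-1],-\partial[-1])$ and the decomposition of $X$. The last column
is then $(a,b,-\partial)$, so the lower right square commutes once
$-\partial$ is replaced by $\partial$. The third column is an
$i$-decomposition by Lemma \ref{lbas}(2).
\end{proof}

\subsection{Towers; building them from the middle}\label{stow}

\begin{defi}\label{dtow}
1. A {\it (weight Postnikov) tower} for $X$ consists of distinguished
triangles
\begin{gather}
L_{i+1}\xrightarrow{a_{i+1}}X\xrightarrow{b_i}R_i
 \xrightarrow{\partial_i}L_{i+1}[1],\tag{$A_i$}\\
L_{i+1}\xrightarrow{u_i}L_i\xrightarrow{p_i}G_i
 \xrightarrow{\partial_iq_i}L_{i+1}[1],\tag{$B_i$}\\
G_i\xrightarrow{q_i}R_i\xrightarrow{v_i}R_{i-1}
 \xrightarrow{p_i\partial_{i-1}}G_i[1]\tag{$C_i$}
\end{gather}
for all $i\in\z$, such that $(A_i)$ is an $i$-decomposition and
\begin{equation}\label{erel}
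a_{i+1}=a_iu_i,\qquad b_{i-1}=v_ib_i,\qquad q_ip_i=b_ia_i.
\end{equation}

2. A {\it resolution} of $X$ consists of
\begin{itemize}
\item a $0$-decomposition $L_1\to X\to R_0$;
\item an $i$-decomposition $L_{i+1}\xrightarrow{u_i}L_i\to G_i$ for each
$i\ge1$;
\item an $(i-1)$-decomposition $G_i\to R_i\xrightarrow{v_i}R_{i-1}$ for each
$i\le0$.
\end{itemize}
\end{defi}

In any tower $G_i\in\cu^{w=i}$: apply Lemma \ref{lbas}(2) to $(B_i)$ for the
lower bound and to $(C_i)$ for the upper one. Hence a tower contains a
resolution, formed by $(A_0)$, $(B_i)_{i\ge1}$, and $(C_i)_{i\le0}$.

\begin{lem}\label{ltow}
1. Any family of $i$-decompositions of $X$, $i\in\z$, extends to a tower.

2. Any resolution of $X$ extends to a tower.
\end{lem}
\begin{proof}
The triangles $(A_{i-1})$, $(A_i)$, $(B_i)$, $(C_i)$, subject to
(\ref{erel}), are the four triangles of an octahedron. Thus, given
$(A_{i-1})$, $(A_i)$, a factorization $a_{i+1}=a_iu_i$, and a distinguished
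triangle on $u_i$, the octahedral axiom supplies $(C_i)$ and all the
relations.

Symmetrically, suppose that we are given $(A_{i-1})$, $(A_i)$, a
factorization $b_{i-1}=v_ib_i$, and a distinguished triangle
$G_i\to R_i\xrightarrow{v_i}R_{i-1}\to G_i[1]$. Rotate these three triangles
once and apply the axiom to $v_ib_i$. It supplies the relations and a
distinguished triangle $(u_i[1],p_i[1],-(\partial_iq_i)[1])$, hence $(B_i)$.

1. The morphism $a_{i+1}$ factors through $a_i$ by Lemma \ref{lbas}(1).

2. For $i=1,2,\dots$ put $a_{i+1}=a_iu_i$, complete it to a distinguished
triangle $(A_i)$, and obtain $(C_i)$. The latter shows that
$R_i\in\cu^{w\le i}$. For $i=0,-1,\dots$ put $b_{i-1}=v_ib_i$, complete it to
$(A_{i-1})$, and obtain $(B_i)$. The latter shows that $L_i\in\cu^{w\ge i}$.
\end{proof}

\begin{rema}\label{rtrunc}
If $X\in\cu^{w\ge m}$ then by part 1 we may take $R_i=0$ for $i<m$. Then
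$G_i=0$ for $i<m$, and $q_m$ is invertible. If $X\in\cu^{w\le n}$ then we may
take $L_i=0$ for $i>n$. Then $G_i=0$ for $i>n$, and $p_n$ is invertible. For
$X\in\cu^{[m,n]}$, $m\le n$, both choices can be made at once. We call such
towers {\it truncated}.
\end{rema}

\section{The weight complex functor and its properties}\label{s2}

In \S\ref{sweak} we recall the target category of $t$. The kernel computation
and the definition of $t$ are in \S\ref{sfun}. The theorem is proved in
\S\ref{smain}.

\subsection{Weak homotopies: reminder}\label{sweak}

\begin{defi}
Let $A$ be an additive category.

1. A morphism $\phi:M\to N$ of complexes over $A$ is {\it weakly homotopic to
zero} if $\phi^i=s^{i+1}d_M^i+d_N^{i-1}r^i$ for all $i$ and some
$s^i,r^i:M^i\to N^{i-1}$. Such morphisms form a two-sided ideal of $K(A)$; the
quotient category is $\kw(A)$.

2. An additive functor $F:\cu\to\kw(A)$ is {\it weakly exact} if it commutes
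with shifts, and the images of any two consecutive sides of a distinguished
triangle lift to two sides of a distinguished triangle in $K(A)$.
\end{defi}

Each of $s^i$ and $r^i$ occurs in just one equation. So weak homotopy can be
tested in each degree separately.

\begin{lem}\label{lweak}
A morphism of complexes that is invertible in $\kw(A)$ is a homotopy
equivalence.
\end{lem}
\begin{proof}
A morphism of the form $sd+dr$ is homotopic both to $(s-r)d$ and to $d(r-s)$.
Since $d^2=0$, the composition of two such morphisms vanishes in $K(A)$. So
if $\phi$ and $\psi$ are mutually inverse in $\kw(A)$, then $\psi\phi-\id$
and $\phi\psi-\id$ have square zero in $K(A)$. Hence $\psi\phi$ and
$\phi\psi$ are invertible there.
\end{proof}

\subsection{The kernel computation; the definition of $t$}\label{sfun}

Given a tower for $X$, put
$$d_i=p_{i+1}\partial_iq_i:\ G_i\to G_{i+1}[1].$$
Consecutive arrows in $(B_i)$ and in $(C_i)$ compose to zero, so
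\begin{equation}\label{ezero}
d_ip_i=0,\qquad q_id_{i-1}=0.
\end{equation}
In particular, the objects $X^i=G_i[i]$ and the morphisms $d_i[i]$ form a
complex over $\hw$. This is the {\it weight complex} $t(X)$.

Let $X'$ be another object with a tower, whose data we mark with primes. A
morphism of complexes $\phi:t(X)\to t(X')$ amounts to a family
$\phi_i:G_i\to G'_i$ with $d'_i\phi_i=\phi_{i+1}d_i$.

\begin{lem}\label{key}
A morphism $\psi:G_i\to G'_i$ satisfies $q'_i\psi p_i=0$ if and only if
$\psi=sd_i+d'_{i-1}r$ for some $s:G_{i+1}[1]\to G'_i$ and
$r:G_i\to G'_{i-1}[-1]$.
\end{lem}
\begin{proof}
The `if' part follows from (\ref{ezero}).

Let $q'_i\psi p_i=0$. By $(B_i)$ we have $q'_i\psi=\alpha\partial_iq_i$ for
some $\alpha:L_{i+1}[1]\to R'_i$. Since $L_{i+2}[1]\perp R'_i$ and
$G_{i+1}[1]\perp R'_{i-1}$, we can factor $\alpha$ first through $p_{i+1}$
and then through $q'_i$. So $\alpha=q'_isp_{i+1}$, and $q'_i(\psi-sd_i)=0$.

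By $(C'_i)$ we get $\psi-sd_i=p'_i\partial'_{i-1}\beta$ for some
$\beta:G_i\to R'_{i-1}[-1]$. Since $G_i\perp R'_{i-2}[-1]$, we can write
$\beta=q'_{i-1}r$. Hence $\psi-sd_i=d'_{i-1}r$.
\end{proof}

\begin{defi}
A morphism of complexes $\phi:t(X)\to t(X')$ {\it represents}
$g\in\cu(X,X')$ if for all $i\in\z$ we have
\begin{equation}\label{erep}
q'_i\,\phi_i\,p_i=b'_i\,g\,a_i.
\end{equation}
\end{defi}

Since $q_ip_i=b_ia_i$ and $q'_ip'_i=b'_ia'_i$, the equality (\ref{erep})
holds for a given $i$ in each of the following two situations:
\begin{gather}
ga_i=a'_i\lambda\ \text{ and }\ \phi_ip_i=p'_i\lambda\quad
 \text{for some }\lambda:L_i\to L'_i;\tag{L}\\
b'_ig=\rho b_i\ \text{ and }\ q'_i\phi_i=\rho q_i\quad
 \text{for some }\rho:R_i\to R'_i.\tag{R}
\end{gather}

\begin{pr}\label{pfun}
1. The morphisms representing $g$ form exactly one weak homotopy class; we
denote it by $t(g)$.

2. For any choice of towers for the objects of $\cu$ we obtain an additive
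functor $t:\cu\to\kw(\hw)$. Different choices give canonically isomorphic
functors.

3. We have $t(g)=0$ if and only if $ga_i$ factors through $a'_{i+1}$ for
every $i$.
\end{pr}
\begin{proof}
1. By Lemma \ref{key} we only need to find one representative. Use Lemma
\ref{lbas}(1) to choose $\lambda_i:L_i\to L'_i$ with $a'_i\lambda_i=ga_i$.
Both $\lambda_iu_i$ and $u'_i\lambda_{i+1}$ lift $ga_{i+1}$ through $a'_i$, so
they are equal by the same lemma. Complete them to a morphism of triangles
$(\lambda_{i+1},\lambda_i,\phi_i):(B_i)\to(B'_i)$. Then (L) holds, and
$$d'_i\phi_i=p'_{i+1}\lambda_{i+1}\partial_iq_i=\phi_{i+1}d_i.$$

2. Families $(\lambda_i,\phi_i)$ as above can be added and composed, and the
identity family lies over $\id_X$. This holds for arbitrary towers. In
particular, the classes $t(\id_X)$ connecting two towers for $X$ give the
required isomorphism of functors.

3. Both conditions say that $b'_iga_i=0$ for all $i$.
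\end{proof}

\begin{rema}
1. By Lemma \ref{lweak}, the isomorphisms in part 2 lift to homotopy
equivalences. So in the proofs below we are free to change towers.

2. Our $t$ is the functor of \cite{bws}. Indeed, $v_i$ is determined by
(\ref{erel}) by the dual of Lemma \ref{lbas}(1), so $(C_i)$ is determined by
the $(A_j)$ up to isomorphism. The complex of \cite[Definition 2.2.1]{bws} is
read off from these triangles; it is isomorphic to ours (signs of
differentials do not affect the isomorphism class). In ibid., $t(g)$ comes
from morphisms $(C_i)\to(C'_i)$ compatible with $g$, and these satisfy (R).

The version of $t$ used in \cite{bkw} and \cite{bwcp} satisfies (L) instead.
Hence the two versions are isomorphic for every $(\cu,w)$; this point was
left open in \cite[Remark 1.3.3(6)]{bkw}.
\end{rema}

\subsection{The main theorem}\label{smain}

The parts are numbered as in \cite[Theorem 3.3.1]{bws}.

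\begin{theo}[The weight complex theorem]\label{main}
Let $w$ be any weight structure on a triangulated category $\cu$.

I (Exactness.) The functor $t$ is weakly exact.

II (Nilpotency.) The morphisms killed by $t$ form an ideal $I$. If $m\le n$,
then any composition of $n-m+1$ morphisms of $I$ that starts in
$\cu^{w\ge m}$ and ends in $\cu^{w\le n}$ is zero. In particular, the
$(n-m+1)$-th power of the restriction of $I$ to $\cu^{[m,n]}$ vanishes.

III (Idempotents.) If $g$ is an endomorphism of $X\in\cu^b$ and $t(g)$ is
idempotent, then $t(g)=t(e)$ for an idempotent $e\in\cu(X,X)$.

IV (Filtration.) If $X\in\cu^{w\le n}$ (resp.\ $X\in\cu^{w\ge n}$), then
$t(X)$ is homotopy equivalent to a complex concentrated in degrees $\le n$
(resp.\ $\ge n$). The converse holds for $X\in\cu^-$ (resp.\ $X\in\cu^+$).

V (Conservativity.) For non-degenerate $w$ the restrictions of $t$ to $\cu^-$
and to $\cu^+$ are conservative.

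VI Two objects of $\cu^{[0,1]}$ with isomorphic weight complexes are
isomorphic.

VII For $X\in\cu^{w\ge m}$ the homomorphism
$\cu(X,X')\to\kw(\hw)(t(X),t(X'))$ is surjective if $X'\in\cu^{w\le m+1}$,
and bijective if $X'\in\cu^{w\le m}$.
\end{theo}

\begin{proof}
I Shift a tower for $X$ by $[1]$, lower its indices by one, and change the
signs of all $\partial_i$. This changes the sign of the third arrow in every
triangle, so the result is a tower for $X[1]$. Its complex is $t(X)[1]$, and
(\ref{erep}) gives $t(g[1])=t(g)[1]$.

Now let $X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}X[1]$ be
distinguished. It suffices to treat the pair $(f,g)$, since $(g,h)$ and
$(h,f[1])$ also begin distinguished triangles.

Choose towers for $X$ and $Z$, and apply Lemma \ref{horse} to their triangles
$(A_0)$. We get a $0$-decomposition of $Y$ along with distinguished triangles
$L_1^X\to L_1^Y\to L_1^Z$ and $R_0^X\to R_0^Y\to R_0^Z$. Continue outwards:
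\begin{itemize}
\item for $i=1,2,\dots$ apply the lemma to $L_i^X\to L_i^Y\to L_i^Z$ and the
decompositions $(B_i)$ of its outer terms;
\item for $i=0,-1,\dots$ apply it to $R_i^X\to R_i^Y\to R_i^Z$ and the
decompositions $(C_i)$ of its outer terms.
\end{itemize}
Each step supplies the triangle needed for the next one. We obtain a
resolution of $Y$, which we extend to a tower by Lemma \ref{ltow}(2). We also
obtain distinguished triangles
$$G_i^X\xrightarrow{\phi_i}G_i^Y\xrightarrow{\psi_i}G_i^Z\to G_i^X[1],$$
which split because $G_i^Z\perp G_i^X[1]$.

The morphisms constructed commute with all the arrows of the three
resolutions. Every differential is a composition of such arrows: $d_i$ equals
$p_{i+1}\circ(\partial_iq_i)$ for $i>0$, $p_1\circ\partial_0\circ q_0$ for
$i=0$, and $(p_{i+1}\partial_i)\circ q_i$ for $i<0$. Hence $\phi$ and $\psi$
are morphisms of complexes. They satisfy (L) for $i\ge1$, as
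$a_i=a_1u_1\cdots u_{i-1}$, and (R) for $i\le0$, as
$b_i=v_{i+1}\cdots v_0b_0$. So they represent $f$ and $g$. They form a
termwise split short exact sequence, and the assertion follows.

II $I$ is an ideal because $t$ is an additive functor. Let $g:X\to X'$ be a
composition as in the statement. Applying Proposition \ref{pfun}(3) to its
factors in turn, we see that $ga_m$ factors through $a'_{n+1}$. Now
$a'_{n+1}=0$ since $X'\in\cu^{w\le n}$, and $\id_X$ factors through $a_m$
since $X\in\cu^{w\ge m}$. Thus $g=0$.

III By II, the ideal $I(X,X)$ of the ring $\cu(X,X)$ is nilpotent.
Idempotents lift modulo nilpotent ideals (iterate $g\mapsto3g^2-2g^3$).

IV For the direct implications use truncated towers.

Conversely, let $t(X)$ be homotopy equivalent to a complex $M$. Then $\id_X$
has a representative that factors through $M$. Whenever $M^i=0$, the equality
(\ref{erep}) gives $b_ia_i=0$; so $a_i$ factors through $a_{i+1}$.

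Suppose that this holds for all $i>n$ and that $X\in\cu^-$. Since $a_i=0$ for
$i\gg0$, we get $a_{n+1}=0$. So $X$ is a retract of $R_n\in\cu^{w\le n}$.

Suppose that it holds for all $i<n$ and that $X\in\cu^+$. Since $\id_X$
factors through $a_i$ for $i\ll0$, it factors through $a_n$. So $X$ is a
retract of $L_n\in\cu^{w\ge n}$.

V Let $g$ be a morphism in $\cu^-$ such that $t(g)$ is invertible. Its cone
$Z$ lies in $\cu^-$ by Lemma \ref{lbas}(2), and $t(Z)$ is contractible by I
and Lemma \ref{lweak}. By IV we have $Z\in\bigcap_n\cu^{w\le n}$, so $Z=0$.
The same argument works for $\cu^+$.

VII Injectivity is the case $n=m$ of II. To prove surjectivity we may assume
that $m=0$. Take truncated towers, so that $q_0$ and $p'_1$ are invertible.
For a morphism of complexes $\phi:t(X)\to t(X')$ put
$$\rho=q'_0\phi_0q_0^{-1}:R_0\to R'_0,\qquad
\lambda=(p'_1)^{-1}\phi_1p_1:L_1\to L'_1.$$
The equality $d'_0\phi_0=\phi_1d_0$ says that
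$\partial'_0\rho=\lambda\partial_0$. Hence there is a morphism of triangles
$(\lambda,g,\rho):(A_0)\to(A'_0)$. Then (R) holds for $i=0$ and (L) holds for
$i=1$. For the other $i$ both sides of (\ref{erep}) vanish: we have $G_i=0$
and $X\perp R'_i$ for $i<0$, whereas $G'_i=0$ and $L_i\perp X'$ for $i>1$. So
$\phi$ represents $g$.

VI By VII, an isomorphism of weight complexes and its inverse come from some
morphisms $g$ and $g'$. By II, $g'g-\id$ and $gg'-\id$ are nilpotent. Hence
$g$ is invertible.
\end{proof}

\section{Supplements: weight spectral sequences; $K_0$}\label{s3}

For completeness we deduce Theorems 2.3.2 and 2.4.2 of \cite{bws} (in
\S\ref{sss}) and Theorem 5.3.1 of ibid.\ (in \S\ref{skz}). These deductions
are essentially the original ones.

\subsection{Weight spectral sequences}\label{sss}

Let $H:\cu\to A$ be a homological functor into an abelian category; put
$H_n=H\circ[n]$. For cohomological functors replace $A$ by $A^{op}$.

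\begin{coro}
1. A tower for $X$ gives a spectral sequence whose $E_1$-page consists of the
complexes $H_j(t(X))$, so that $E_1^{ij}=H_j(X^i)$. It is natural in $H$.
From $E_2$ on it is independent of the tower and functorial in $X$.

2. Assume that $X\in\cu^-$ or $H$ kills some $\cu^{w\ge N}$. Assume also that
$X\in\cu^+$ or $H$ kills some $\cu^{w\le N'}$. Then the spectral sequence
converges to $H_{i+j}(X)$, filtered by the images of the $H_{i+j}(a_k)$,
$k\in\z$.
\end{coro}
\begin{proof}
1. The triangles $(B_i)$ give an exact couple with $D_1^{ij}=H_{i+j}(L_i)$
and $E_1^{ij}=H_{i+j}(G_i)$; it is natural in $H$. The family
$(\lambda_i,\phi_i)$ from the proof of Proposition \ref{pfun} gives a morphism
of couples. The induced morphism of derived couples depends only on $g$. For
$D_2=\imm H_*(u_i)$ this holds because $g$ determines $\lambda_iu_i$. For
$E_2$ it holds because a morphism of the form $sd+dr$ is zero on homology.

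2. By part 1 we may use a truncated tower whenever $X$ has a bound. Then for
each $n$ we have $H_n(L_i)=0$ for $i\gg0$, and $H_n(a_i)$ is invertible for
$i\ll0$. So the spectral sequence is bounded, and
$$E_\infty^{i,n-i}\cong H_n(L_i)/\bigl(\imm H_n(u_i)+\ke H_n(a_i)\bigr)
\cong\imm H_n(a_i)/\imm H_n(a_{i+1}).$$
This is the required convergence.
\end{proof}

\subsection{$K_0$ in the bounded case}\label{skz}

We write $K_0(\hw)$ for the Grothendieck group of $\hw$ with respect to
direct sums.

\begin{coro}
If $\cu$ is essentially small and $w$ is bounded, then the natural
homomorphism $K_0(\hw)\to K_0(\cu)$ is bijective.
\end{coro}
\begin{proof}
For a bounded complex $M$ over $\hw$ put $\chi(M)=\sum(-1)^i[M^i]$. If
$ds+sd=\id_M$, then $(d+s)^2=\id+s^2$ is an automorphism of $\bigoplus M^i$.
So $d+s$ identifies the even part with the odd one, and $\chi(M)=0$. Applying
this to cones, we see that $\chi$ is homotopy invariant and additive in
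distinguished triangles.

Choose bounded weight complexes as in Remark \ref{rtrunc}. By Theorem
\ref{main}(I), the rule $[X]\mapsto\chi(t(X))$ defines a homomorphism
$K_0(\cu)\to K_0(\hw)$, which is clearly left inverse to the natural one. It
is also right inverse, since the triangles $(B_i)$ give
$[X]=\sum[G_i]=\sum(-1)^i[X^i]$ in $K_0(\cu)$.
\end{proof}

\end{document}
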